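\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\def\nat{{\mathbb N}}
\def\B{{\mathcal B}}
\def\F{{\mathcal F}}
\def\U{{\mathcal U}}
\def\HJ{{\mathrm{HJ}}}
\DeclareMathOperator{\dom}{dom}

\begin{document}
\title[An elementary proof of a partition theorem]{An elementary proof of the partition theorem for words over an infinite alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short combinatorial proof is given of Farmaki's partition theorem for constant and variable $\omega$-located words. It uses only the pigeonhole principle and recursive constructions of sequences. No ultrafilters, compact semigroups or earlier partition theorems are needed, and the theorems of Hindman and of Hales-Jewett are obtained along the way. The case of a finite alphabet gives a combinatorial proof of the theorems of Carlson and of Bergelson-Blass-Hindman on colorings of variable words.
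\end{abstract}

\maketitle

\section*{Introduction}

The theorem of Hales-Jewett \cite{HaJ} on words and the theorem of Hindman \cite{H} on finite unions have a common extension, due to Carlson \cite{C} and to Furstenberg-Katznelson \cite{FuK}. Given a finite coloring of the constant and the variable words over a finite alphabet, it provides an infinite sequence of variable words from which only one color of constant words, and only one color of variable words, can be produced by substitution and concatenation. Bergelson-Blass-Hindman \cite{BBH} proved the version for located words.

Infinite alphabets can be allowed if only finitely many letters are available at each stage. Carlson treated increasing sequences of finite alphabets (Theorem 15 in \cite{C}), and Farmaki \cite{F} developed a Ramsey theory for $\omega$-located words, whose $n$th position carries one of the first $k_n$ letters. That theory rests on one partition theorem (Theorem 1.1 in \cite{F}), which is the subject of this paper.

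The standard proofs of these results (\cite{BBH}, \cite{F}, Chapter 2 of \cite{T}) extend concatenation and substitution to a compact semigroup of ultrafilters. They then use the idempotent lemma of Ellis \cite{E}, the existence of minimal idempotents below a given one, and the fact that minimal idempotents lie in every two-sided ideal. Combinatorial proofs have been found for colorings of \emph{constant} words, by Karagiannis \cite{K}, who also treats increasing alphabets, and by Bompard-Liu-Patey \cite{BLP}. Both assume the Hales-Jewett theorem. For colorings of \emph{variable} words, it is recorded in \cite{BLP}, and again by Le Hou\'erou-Patey (Section 2.2 in \cite{LHP}), that all known proofs go through ultrafilters or topological dynamics. (For the related $\mathrm{FIN}_k$ theorem of Gowers, a proof without ultrafilters is announced in \cite{FS}.)

The proof given here dispenses with all of this machinery. We pass to a sequence which is \emph{stable}, in the sense that no finite pattern of colors occurring arbitrarily late in it can be eliminated by a further extraction. A single proposition about stable sequences is then applied twice, first to the constant letters and then to the variable. The paper contains:

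(a) A self-contained proof of the partition theorem for $\omega$-located words, for both kinds of words and every dominating sequence, also inside a prescribed sequence (Theorems~\ref{main} and~\ref{rel}; Theorems 1.1 and 1.4 in \cite{F}).

(b) A brief derivation, by a standard argument, of the Ramsey type and Nash-Williams type theorems for variable $\omega$-located words and of the partition theorem for sequences in a commutative semigroup (Corollary~\ref{NW} and Theorem~\ref{semi}; Theorems 2.5, 3.14 and 3.18 in \cite{F}).

Several ingredients come from earlier work. Stability adapts the large sets of Baumgartner \cite{Ba}, which are also the basis of \cite{K}. Limits of shifted colorings are used by Furstenberg-Weiss \cite{FuW}. The device of appending a constant block to each term of a sequence appears in \cite{K} and \cite{BLP}. The two steps in the proof of Proposition~\ref{key} imitate the two steps in the proof of the lemma of Ellis. The new point is that these steps can be carried out on a stable sequence, for the variable as well as for the constants, and that the Hales-Jewett theorem needed to start them comes from the same argument for a smaller alphabet.

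\section{The partition theorem for $\omega$-located words}

In this section we prove the partition theorem, after fixing the notation.

Let $\nat=\{1,2,\ldots\}$. Fix an alphabet $\Sigma=\{\alpha_1,\alpha_2,\ldots\}$, a variable $\upsilon\notin\Sigma$ and a sequence $\vec k=(k_n)_{n\in\nat}$ in $\nat$. By a \textit{word} we mean a function $w$ on a finite subset $\dom w$ of $\nat$ with $w(n)\in\{\upsilon,\alpha_1,\ldots,\alpha_{k_n}\}$ for all $n\in\dom w$. The empty word $\emptyset$ is allowed. The words taking the value $\upsilon$ are \textit{variable} and form the set $L(\Sigma,\vec k;\upsilon)$. The other non-empty words are \textit{constant} and form the set $L(\Sigma,\vec k)$. Only finitely many words have their domain inside a given finite set.

We write $u<w$ if every element of $\dom u$ is less than every element of $\dom w$, and then $uw$ denotes the union of $u$ and $w$. For $a\in\nat$, the word $w[a]$ is obtained by writing $\alpha_{\min(a,k_n)}$ at each position $n$ where $w(n)=\upsilon$. Also $w[0]=w$. (In \cite{F} these words are written $u\star w$ and $T_a(w)$.) Thus
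\[
(uw)[a]=u[a]\,w[a],\qquad (w[b])[a]=w[b]\quad\text{if } b\geq1 .
\]
A sequence of variable words is \textit{orderly} if it is increasing for $<$. The symbols $\vec x=(x_n)_{n\in\nat}$, $\vec y,\ldots$ denote infinite orderly sequences.

\begin{thm}[\textsf{Partition theorem for $\omega$-located words}, \cite{F}]
\label{main}
Suppose that $L(\Sigma,\vec k;\upsilon)=A_1\cup\cdots\cup A_r$ and $L(\Sigma,\vec k)=C_1\cup\cdots\cup C_s$. There are an orderly sequence $\vec w$ and indices $i_0,j_0$ such that each word
\[
w_{n_1}[a_1]\cdots w_{n_l}[a_l]\qquad(l\geq1,\ n_1<\cdots<n_l,\ 0\leq a_i\leq k_{n_i})
\]
lies in $A_{i_0}$ if some $a_i$ is $0$, and in $C_{j_0}$ otherwise.
\end{thm}

\subsection*{Extractions}

It is convenient to bound the substitutions independently of $\vec k$. A \textit{bound} is a non-decreasing sequence $(m_n)_{n\in\nat}$ in $\nat$. Given a bound, we use the term \textit{letter} for an integer $a$ with $0\leq a\leq m_n$ for some $n$. A \textit{product} from $\vec x$ is a word
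\[
x_{n_1}[a_1]\cdots x_{n_l}[a_l]\qquad(l\geq1,\ n_1<\cdots<n_l,\ 0\leq a_i\leq m_{n_i}).
\]
Let $EV(\vec x)$ and $E(\vec x)$ be the sets of variable and of constant products from $\vec x$. We call $\vec y$ an \textit{extraction} of $\vec x$, and write $\vec y\prec\vec x$, if all its terms lie in $EV(\vec x)$. For example, subsequences are extractions.

If $\vec y\prec\vec x$, then $y_n$ involves only terms $x_i$ with $i\geq n$, so $y_n[a]$ is a product from $\vec x$ for every $a\leq m_n$. Hence all products from $\vec y$ are products from $\vec x$, and $\prec$ is transitive. For the same reason, if $\vec x^{\,1}\succ\vec x^{\,2}\succ\cdots$ and $d_n$ is the $n$th term of $\vec x^{\,n}$, then the \textit{diagonal sequence} $\vec d$ is an extraction of $\vec x^{\,1}$, and
\begin{equation}\label{diag}
\text{the words of $EV(\vec d)$ involving only $d_n,d_{n+1},\ldots$ lie in $EV(\vec x^{\,n})$.}
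\end{equation}

A \textit{coloring} is a map from the set of all words to a finite set. Theorem~\ref{main} follows from the next statement on taking $m_n=\max\{k_1,\ldots,k_n\}$.

\begin{thm}\label{rel}
For every bound, every coloring $c$ and every $\vec x$, there is $\vec w\prec\vec x$ such that $c$ is constant on $EV(\vec w)$ and constant on $E(\vec w)$.
\end{thm}

\subsection*{Stable sequences}

Fix a bound. A property of a word $t$ holds \textit{often} in $\vec x$ if it holds for words $t\in EV(\vec x)$ which start arbitrarily late, that is, with $\min\dom t$ arbitrarily large. It holds \textit{eventually} in $\vec x$ if it holds for all $t\in EV(\vec x)$ which start late enough; it then holds eventually in every extraction of $\vec x$.

For a coloring $f$, an \textit{$f$-system} is a finite conjunction of equations
\[
f(u\,t[a])=i
\]
in the unknown $t$, each specified by a word $u$, a letter $a$ and a color $i$. It is understood that $u<t$. There are countably many $f$-systems. We will use two simple constructions.

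\smallskip
\noindent\textit{Selection.} Suppose that one such equation is prescribed for each pair $(u,a)$ in some set, and that every system formed from these equations holds often in $\vec x$. Then we can \textit{select} $\vec t\prec\vec x$ so that $t_n$ satisfies the equation prescribed for $(u,a)$ whenever
\[
n\geq2,\qquad a\leq m_n,\qquad \dom u\subseteq[1,\max\dom t_{n-1}].
\]
Indeed, once $t_{n-1}$ is chosen, these are finitely many equations for $t_n$.

\smallskip
\noindent\textit{Limits.} If $\min\dom t_n\to\infty$, there is a subsequence along which $f(ut_n)$ is ultimately constant for every word $u$, since there are countably many words. These ultimate values define a coloring, which we call a \textit{limit of $f$ along $(t_n)$}.

\begin{defn}
A sequence $\vec x$ is \textit{$f$-stable} if every $f$-system which holds often in $\vec x$ holds often in every extraction of $\vec x$.
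\end{defn}

Extractions of an $f$-stable sequence are clearly $f$-stable.

\begin{lem}\label{stable}
For every coloring $f$, every $\vec x$ has an $f$-stable extraction.
\end{lem}

\begin{proof}
List the $f$-systems as $S_1,S_2,\ldots$ and put $\vec x^{\,0}=\vec x$. Choose $\vec x^{\,n}\prec\vec x^{\,n-1}$ in which $S_n$ does not hold often, if this is possible, and otherwise put $\vec x^{\,n}=\vec x^{\,n-1}$. Let $\vec d$ be the diagonal sequence. If $S_n$ holds often in $\vec d$, then by \eqref{diag} it holds often in $\vec x^{\,n}$, hence, by the choice of $\vec x^{\,n}$, in every extraction of $\vec x^{\,n}$. By \eqref{diag} again, every $\vec y\prec\vec d$ has a tail which is such an extraction. So $\vec d$ is $f$-stable.
\end{proof}

The following proposition, which turns ``often'' into ``eventually'', is the heart of the proof. It will be used with $I$ the set of positive letters and with $I=\{0\}$.

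\begin{prop}\label{key}
Let $f,g$ be colorings and let $\vec x$ be $f$-stable. Let $I$ be a set of letters and $J$ the set of positive letters outside $I$. Assume that
\begin{itemize}
\item[(i)] every system of equations $f(u\,t[a])=g(u)$ with $a\in I$ holds often in $\vec x$;
\item[(ii)] for each word $u$ and each $a\in J$, the equations $f(u\,t[a])=f(u)$ and $g(u\,t[a])=g(u)$ hold eventually in $\vec x$.
\end{itemize}
Then each equation $f(u\,t[a])=g(u)$ with $a\in I$ holds eventually in $\vec x$.
\end{prop}

\begin{proof}
We first show that $g$ reproduces the patterns of $f$ in every extraction.

\smallskip
\noindent\textbf{Claim.} If a system $f(u_j\,t[a_j])=i_j$ $(1\leq j\leq l)$ with all $a_j\in I$ holds often in $\vec x$, then the system $g(u_j\,t[a_j])=i_j$ $(1\leq j\leq l)$ holds often in every $\vec y\prec\vec x$.

\smallskip
By stability, (i) is also true in $\vec y$. Using (ii) as well, select $\vec t\prec\vec y$ for the equations
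\begin{equation}\label{rules}
f(u\,t[a])=g(u)\quad(a\in I),\qquad f(u\,t[a])=f(u)\quad(a\in J).
\end{equation}
By stability again, the given system has solutions $t\in EV((t_1t_2,\,t_3t_4,\ldots))$ starting arbitrarily late. Write such a solution as a product of factors $t_n[b]$. Because the terms were paired, at least two factors have $b=0$. Cut at the last factor whose letter is not in $J$:
\[
t=s\,t_n[b]\,r .
\]
Then $s\in EV(\vec y)$, and $r$ is empty or consists of factors with letters in $J$. Hence $t[a_j]=s[a_j]\,t_n[b_j]\,r$, where $b_j=a_j$ if $b=0$ and $b_j=b$ otherwise. In both cases $b_j\in I$, and $b_j\leq m_n$ if $t$ starts late enough. The second rule in \eqref{rules} removes the factors of $r$ one at a time from the right, and then the first rule applies:
\[
i_j=f(u_j\,t[a_j])=f(u_j\,s[a_j]\,t_n[b_j])=g(u_j\,s[a_j]).
\]
Since $s$ starts where $t$ does, the Claim follows.

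\smallskip
Next we find an extraction in which $g$ has only one pattern. By (i), the Claim and (ii), every system of equations
\[
g(u\,t[a])=g(u)\qquad(a\in I\cup J)
\]
holds often in $\vec x$. Select $\vec s\prec\vec x$ for these equations. Fix a word $u$ and $a\in I$. For $t\in EV(\vec s)$, the word $t[a]$ consists of factors $s_n[b]$ with $b\in I\cup J$. If $t$ starts late enough, we can remove all of them from the right, so $g(u\,t[a])=g(u)$ holds eventually in $\vec s$.

By the Claim with $\vec y=\vec s$, no equation $f(u\,t[a])=i$ with $i\neq g(u)$ can hold often in $\vec x$. As there are finitely many colors, this proves the proposition.
\end{proof}

For $q\in\nat$, let $\HJ(q)$ be the following form of the Hales-Jewett theorem, which will be proved together with Theorem~\ref{rel}:
\begin{quote}
For every coloring $d$ and every $\vec x$ there is a variable word $t=x_{n_1}[a_1]\cdots x_{n_l}[a_l]$, with all $a_i\leq q$, such that $d(t[1])=\cdots=d(t[q])$.
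\end{quote}

\begin{lem}\label{const}
Assume $\HJ(m_n)$ for all $n$. For every coloring $f$ and every $\vec x$ there are a coloring $f^+$ and $\vec y\prec\vec x$ such that, for each word $u$ and each positive letter $a$,
\[
f(u\,t[a])=f^+(u)=f^+(u\,t[a])\quad\text{eventually in }\vec y.
\]
\end{lem}

\begin{proof}
Let $\vec y\prec\vec x$ be $f$-stable. For $N\in\nat$, color each word $w$ starting after $N$ by the finite tuple $(f(uw):\dom u\subseteq[1,N])$, and apply $\HJ(m_N)$ to $(y_n)_{n>N}$. This gives $t_N\in EV(\vec y)$, starting after $N$, with
\[
f(u\,t_N[a])=f(u\,t_N[1])\qquad(\dom u\subseteq[1,N],\ 1\leq a\leq m_N).
\]
Let $f^+$ be a limit of $f$ along $(t_N[1])$. The words $t_N$ witness hypothesis (i) of Proposition~\ref{key} in $\vec y$, for $g=f^+$ and $I$ the set of positive letters. Hypothesis (ii) is vacuous, so the first equality follows.

For the second, given $t\in EV(\vec y)$ with $u<t$, choose $t'\in EV(\vec y)$ so late that $f^+(u\,t[a])=f(u\,t[a]\,t'[a])$. The right side is $f(u\,(tt')[a])$, which equals $f^+(u)$ if $t$ starts late enough.
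\end{proof}

\begin{proof}[Proof of Theorem~\ref{rel}]
\textbf{Step 1.} \textit{The theorem holds for every bound $(m_n)$ such that $\HJ(m_n)$ is true for all $n$.}

Apply Lemma~\ref{const} to $c$, put $f=c^+$, and apply Lemma~\ref{stable} to $f$. After replacing $\vec x$ by the resulting extraction, $\vec x$ is $f$-stable and, for each $u$ and each positive letter $a$,
\begin{equation}\label{cf}
c(u\,t[a])=f(u)=f(u\,t[a])\quad\text{eventually in }\vec x.
\end{equation}
Let $h$ be a limit of $f$ along $(x_n)$. Lemma~\ref{const}, applied to $h$, gives $g=h^+$ and $\vec y\prec\vec x$.

We check the hypotheses of Proposition~\ref{key} for $f,g,\vec y$ and $I=\{0\}$. Hypothesis (ii) holds by \eqref{cf} and the choice of $g$. For (i), given finitely many words $u$, choose first $t\in EV(\vec y)$, starting as late as we please, and then $n$, so that for all these $u$
\[
g(u)=h(u\,t[1])=f(u\,t[1]\,x_n).
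\]
Since $t[1]\,x_n\in EV(\vec x)$, the required system holds often in $\vec x$, and by stability in $\vec y$.

The proposition gives $f(t)=g(\emptyset)$ eventually in $\vec y$. Using \eqref{cf} and passing to a tail of $\vec y$, we may assume that
\[
f(t)=g(\emptyset)\quad\text{and}\quad c(t[1])=f(\emptyset)\qquad\text{for all }t\in EV(\vec y).
\]
Select $\vec t\prec\vec y$ for the equations $c(u\,t[1])=f(u)$, and put $w_n=t_{2n-1}\,t_{2n}[1]$. Then $\vec w\prec\vec x$, and every product from $\vec w$ has the form $u\,t_{2n}[1]$, where $u$ is a product from $\vec t$. If it is variable, then $u\in EV(\vec y)$, and its color under $c$ is $f(u)=g(\emptyset)$. If it is constant, it equals $(u\,t_{2n})[1]$, and its color is $f(\emptyset)$.

\smallskip
\noindent\textbf{Step 2.} \textit{$\HJ(q)$ is true for all $q$.}

The statement $\HJ(1)$ is trivial. Assume $\HJ(q)$, and let $d$ and $\vec x$ be given. Apply Step 1 with the constant bound $m_n=q$ to the coloring $c(u)=d(u[q+1])$, obtaining $\vec w$. Put $t=w_1\,w_2[q+1]$. Then
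\[
d(t[a])=c(w_1[a]\,w_2)\quad(1\leq a\leq q),\qquad d(t[q+1])=c(w_1w_2).
\]
These colors coincide, because $c$ is constant on $EV(\vec w)$. This proves $\HJ(q+1)$, and completes the proof of Theorems~\ref{rel} and~\ref{main}.
\end{proof}

\begin{remark}
For constant $\vec k$, Theorem~\ref{main} is the theorem of Bergelson-Blass-Hindman (Theorem 4.1 in \cite{BBH}). Colorings which depend only on the string of symbols of a word, and not on their positions, then give Carlson's theorem for constant and for variable words. Colorings which depend only on the domain give Hindman's theorem.
\end{remark}

\section{Partition theorems for orderly sequences}

In this section we recover from Theorem~\ref{rel} the partition theorems for finite and infinite sequences listed in the Introduction. The method is the combinatorial forcing of Nash-Williams \cite{NW} and Galvin-Prikry \cite{GP}, and is included for completeness. From now on $\vec k$ is non-decreasing and $m_n=k_n$. Finite orderly sequences, possibly empty, are denoted by $\sigma$, and $\sigma^\frown\vec z$ is the sequence $\sigma$ followed by $\vec z$.

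\begin{thm}\label{galvin}
Let $\F$ be a family of finite orderly sequences. Every $\vec x$ has an extraction $\vec w$ such that either every $\vec z\prec\vec w$ has an initial segment in $\F$, or no finite orderly sequence in $EV(\vec w)$ belongs to $\F$.
\end{thm}

\begin{proof}
Say that $\vec y$ \textit{accepts} $\sigma$ if $\sigma^\frown\vec z$ has an initial segment in $\F$ for every $\vec z\prec\vec y$ starting after $\sigma$. Say that $\vec y$ \textit{rejects} $\sigma$ if no extraction of $\vec y$ accepts $\sigma$. Both properties pass to extractions, and every $\vec y$ has an extraction which \textit{decides} $\sigma$, that is, accepts or rejects it.

Construct $\vec x\succ\vec x^{\,1}\succ\vec x^{\,2}\succ\cdots$, with diagonal sequence $\vec d$, so that $\vec x^{\,n}$ decides each of the finitely many $\sigma$ whose terms are products involving only $d_1,\ldots,d_{n-1}$. Let $\sigma$ have its terms in $EV(\vec d)$, and let $n$ be the first stage at which it is considered. By \eqref{diag}, every extraction of $\vec d$ starting after $\sigma$ is an extraction of $\vec x^{\,n}$. Hence $\vec d$ decides $\sigma$. If $\vec d$ accepts the empty sequence, take $\vec w=\vec d$.

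Suppose that $\vec d$ rejects the empty sequence. Let $\vec y\prec\vec d$, and let $\sigma$ be a sequence in $EV(\vec d)$ which $\vec d$ rejects. Theorem~\ref{rel} gives $\vec z\prec\vec y$, starting after $\sigma$, such that $\vec d$ either accepts all the sequences $\sigma^\frown t$ with $t\in EV(\vec z)$ or rejects them all. In the first case $\vec z$ would accept $\sigma$, so the second case holds.

Now form a second diagonal sequence $\vec w\prec\vec d$, arranging this at stage $n$ for each rejected $\sigma$ whose terms are products involving only $w_1,\ldots,w_{n-1}$. By \eqref{diag} and induction on length, $\vec d$ rejects every finite orderly sequence in $EV(\vec w)$. None of these lies in $\F$, since members of $\F$ are always accepted.
\end{proof}

A family $\B$ of finite orderly sequences is \textit{thin} if no member is a proper initial segment of another. The Schreier families $L^\xi(\Sigma,\vec k;\upsilon)$ of \cite{F} are examples. A family $\U$ of infinite sequences is \textit{pointwise closed} if it contains every sequence all of whose finite initial segments extend to members of $\U$.

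\begin{cor}[\textsf{Ramsey and Nash-Williams type theorems}]\label{NW}
Let $\vec x$ be an orderly sequence.
\begin{itemize}
\item[(i)] If $\B$ is thin and $\F\subseteq\B$, there is $\vec w\prec\vec x$ such that the members of $\B$ with terms in $EV(\vec w)$ lie all in $\F$ or all outside $\F$.
\item[(ii)] If $\U$ is a pointwise closed family of orderly sequences, there is $\vec w\prec\vec x$ whose extractions lie all in $\U$ or all outside $\U$.
\end{itemize}
\end{cor}

\begin{proof}
(i) Apply Theorem~\ref{galvin} to $\F$. In the first alternative, extend a given $\sigma\in\B$ with terms in $EV(\vec w)$ to an extraction of $\vec w$. This has an initial segment in $\F$, which equals $\sigma$ by thinness. In the second alternative no such $\sigma$ lies in $\F$.

(ii) Apply Theorem~\ref{galvin} to the family of those $\sigma$ which have no extension in $\U$. In the first alternative no extraction of $\vec w$ lies in $\U$. In the second they all do, since $\U$ is pointwise closed.
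\end{proof}

For a sequence $(b_n)$ in a commutative semigroup, $[FS((b_n))]^\omega$ denotes the set of all sequences $(\sum_{n\in F_i}b_n)_{i\in\nat}$, where the sets $F_i\subseteq\nat$ are finite and non-empty and $\max F_i<\min F_{i+1}$.

\begin{thm}\label{semi}
Let $(X,+)$ be a commutative semigroup, let $y_{l,j}\in X$ for $l,j\in\nat$, and let $\U\subseteq X^{\nat}$ be pointwise closed. There are finite sets $\emptyset\neq H_n\subsetneq E_n\subseteq\nat$ with $\max E_n<\min E_{n+1}$, and elements $\beta_n=\sum_{j\in E_n\setminus H_n}y_{l_j,j}$ with $1\leq l_j\leq k_j$, such that the sets
\[
\Big[FS\Big(\big(\beta_n+\textstyle\sum_{j\in H_n}y_{\varphi(n),j}\big)_{n\in\nat}\Big)\Big]^\omega,
\]
for $\varphi:\nat\to\nat$ with $\varphi(n)\leq k_n$, are all contained in $\U$ or all disjoint from $\U$.
\end{thm}

\begin{proof}
For a constant word $u$, let $\gamma(u)$ be the sum of the elements $y_{l,j}$ over the pairs $(l,j)$ with $u(j)=\alpha_l$. The family $\U'=\{\vec z:(\gamma(z_i[1]))_{i\in\nat}\in\U\}$ is pointwise closed. By Corollary~\ref{NW}(ii), there is $\vec x$ whose extractions lie all in $\U'$ or all outside it.

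Put $w_n=x_{2n-1}\,x_{2n}[1]$, $E_n=\dom w_n$ and $H_n=w_n^{-1}(\upsilon)$, and define $l_j$ by $w_n(j)=\alpha_{l_j}$ for $j\in E_n\setminus H_n$. Since $\varphi(n)\leq k_n\leq k_j$ for $j\in H_n$, we have
\[
\gamma(w_n[\varphi(n)])=\beta_n+\sum_{j\in H_n}y_{\varphi(n),j}.
\]
So every sequence in question has the form $(\gamma(u_i))_{i\in\nat}$ with $u_1<u_2<\cdots$ in $E(\vec w)$. Each $u_i$ ends in a factor $x_{2n}[1]$. Replacing that factor by $x_{2n}$ gives $z_i\in EV(\vec x)$ with $z_i[1]=u_i$. Then $\vec z\prec\vec x$, and $(\gamma(u_i))_{i\in\nat}\in\U$ if and only if $\vec z\in\U'$.
\end{proof}

\end{document}
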